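\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\scS}{\mathscr{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[An energy proof of global wellposedness on $\R^d$]
{An Energy Proof of Global Wellposedness\\ for a Class of Weakly Hyperbolic\\
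Cauchy Problems on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weakly hyperbolic equations, Oscillating coefficients, Energy estimates,
Lyapunov equation, Sobolev--Kato spaces}
\subjclass[2020]{35L15, 35L80, 35B45}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Coriasco, Girardi and Uday Kiran on
wellposedness, with finite loss of derivatives and of decay, for second order
equations on $\R^d$ whose coefficients grow in space, and degenerate and
oscillate at the initial time. Their parametrix is replaced by one change of
unknown, obtained from a Lyapunov equation, and one weighted $L^2$ estimate.
We need only the two standing assumptions of their paper. We show that their
further condition (A) is not sufficient by itself, and our proof also covers a
corrected form of it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

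Let $D_j=-i\partial_{x_j}$ and
\[
 L=\partial_t^2+A(t),\qquad
 A(t)=\sum_{j=1}^d\big(a_j(t,x)D_j^2+b_j(t,x)D_j\big)+c(t,x),
\]
with coefficients which are continuous on $[0,T]\times\R^d$ and smooth for
$t>0$. We are concerned with the Cauchy problem
\begin{equation}\label{eq:CP}
 Lu=g\ \text{ on }[0,T]\times\R^d,\qquad u(0)=\varphi,\quad u_t(0)=\psi .
\end{equation}
The characteristic roots merge at $t=0$, at a rate given by a shape function
$\lambda(t)$, see Section \ref{subs:shape}. Put $\jap{x}=(e+|x|^2)^{1/2}$ and
\[
 \Lambda(t)=\int_0^t\lambda(\tau)\,d\tau,\qquad \ell=\ln\frac1\Lambda,\qquad
 \Sigma=\frac{\lambda}{\Lambda}\,\ell .
\]
Coriasco, Girardi and Uday Kiran \cite{CGK} study \eqref{eq:CP} under two
standing assumptions on the symbol $a=\sum_j(a_j\xi_j^2+b_j\xi_j)+c$, namely,
\begin{align}
 a(t,x,\xi)&\ge\delta\lambda^2\jap{x}^2\jap{\xi}^2,\qquad\delta>0,\label{eq:lower}\\
 |\partial_t^k\partial_x^\alpha\partial_\xi^{\alpha'}a(t,x,\xi)|
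 &\le C_{k\alpha\alpha'}\,\lambda^2\jap{x}^{2-|\alpha|}\jap{\xi}^{2-|\alpha'|}\,\Sigma^k .
 \label{eq:upper}
\end{align}
Their main result \cite[Theorems 6.3 and 6.4]{CGK} states that \eqref{eq:CP}
is wellposed in $\scS=\scS(\R^d)$ and, with a finite loss in both indices, in
the Sobolev--Kato spaces
\[
 H^{s,\sigma}=\{u\in\scS':\ \jap{x}^s\jap{D}^\sigma u\in L^2\}.
\]
Their proof adapts the constructions of Yagdjian \cite{Yag} and of Kubo and
Reissig \cite{KR}. It requires hierarchies of symbols on three zones of the
phase space, a diagonalization to infinite order, estimates of Hamiltonian
flows, eikonal and transport equations, a calculus of Fourier integral
operators, and an Egorov theorem. We are not aware of another proof.

Here we obtain the result from an energy estimate. We split $L^2$ into spectral
blocks of one fixed elliptic operator and keep finitely many of them, so that
$A(t)$ becomes a bounded, almost diagonal matrix. We approximate it by $hG^2h$,
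where $h$ is an explicit diagonal weight and $G$ is positive, and we solve
\[
 G\Gamma+\Gamma G=\partial_tG .
\]
The unknowns $G^{-1/2}(u_t+\Gamma u\pm iGhu)$ then satisfy a skew-adjoint
system, up to an error whose size on the $n$-th block has time integral at most
$C\ln(2n)$. A scalar weight of polynomial growth absorbs this error. The only
results quoted in the proof are the basic composition and boundedness
properties of $\mathrm{SG}$ operators and a classical theorem on essential
self-adjointness. No statement of \cite{CGK} is used.

The hypotheses need a comment. Besides the standing assumptions, the theorems
in \cite{CGK} require a condition (A), recalled in Section \ref{subs:coeff}.
We prove their conclusions from \eqref{eq:lower}--\eqref{eq:upper} alone, so
that they follow as stated. Removing (A) matters: it makes $c(t,\cdot)$ bounded
for $t>0$, which is incompatible with \eqref{eq:lower} at $\xi=0$. One might
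instead keep (A) and discard \eqref{eq:lower}. In that reading the theorems are
false, by Examples \ref{ex:c} and \ref{ex:b}. They become true after adding a
bound on $c$ and a bound on $\Im b_j$, neither of which can be omitted, and we
treat this case at the same time.

Several ingredients are borrowed. Energies with frequency-dependent weights go
back to Colombini, De Giorgi and Spagnolo \cite{CDS}, and were used for
$x$-dependent coefficients by Colombini and Lerner \cite{CL}. The weight $h$
and the threshold $\lambda n=\Sigma$ are modelled on \cite{Yag,CGK}. For scalar
$G$ one has $\Gamma=\partial_tG/(2G)$, which is the Liouville--Green correction
in the energy of Tarama \cite{Tar}; for the role of the second time derivative
see also Colombini, Del Santo and Reissig \cite{CDR}. In the $\mathrm{SG}$
setting, energy estimates with loss were proved by Ascanelli and Cappiello
\cite{AC} and by Pattar and Uday Kiran \cite{PK}.

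The closest energy arguments known to us are the following. Ghisi, Gobbino and
Reissig \cite{GGR} obtain a finite loss at the oscillation rate $\Sigma$ when
$A(t)$ is a scalar multiple of a fixed self-adjoint operator, so that the
problem reduces to scalar equations. Colombini, Del Santo and Fanelli
\cite{CDF}, and Chen and Reissig \cite{CR}, treat strictly hyperbolic operators
with bounded coefficients of low regularity in $x$, by a paradifferential form
of Tarama's energy. Their oscillation rates are, respectively, $1/t$ and
$t^{-1}|\ln t|^{\alpha}$ with $\alpha<1$. The point of the present argument is
that the Lyapunov equation produces the cancellations of the scalar case
exactly, although $G$ and $\partial_tG$ need not commute. Consequently, no
symbolic calculus for $G$ and no G{\aa}rding inequality are needed.

Section \ref{sec:CP} contains the assumptions, the two counterexamples and the
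scalar weights. In Section \ref{sec:ops} we show that $A(t)$ is almost
diagonal. The change of unknown is made in Section \ref{sec:diag}, and the
energy estimate follows in Section \ref{sec:energy}. The main results are
stated and proved in Section \ref{sec:sol}. The constants implicit in
$\lesssim$ and $\asymp$ never depend on $t,x,\xi$, on the block indices, or on
the number of blocks. A prime on a function or an operator denotes
$\partial_t$.

\section{Formulation of the problem}\label{sec:CP}

\subsection{Shape function}\label{subs:shape}
Let $\lambda\in C^\infty([0,T])$ vanish at $0$ and be positive for $t>0$. As in
\cite{Yag,CGK}, assume that, for some $1/2<c_1\le C_1<1$ and all $k\ge2$,
\begin{equation}\label{eq:shape}
 c_1\frac\lambda\Lambda\le\frac{\lambda'}{\lambda}\le C_1\frac\lambda\Lambda,
 \qquad |\lambda^{(k)}|\lesssim\Big(\frac{\lambda'}{\lambda}\Big)^{k}\lambda .
\end{equation}
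We decrease $T$, if necessary, so that $\ell\ge1$ on $(0,T]$. Integration of
\eqref{eq:shape} gives $\Lambda^{C_1}\lesssim\lambda\lesssim\Lambda^{c_1}$, and
$\Lambda\le t\lambda$ because $\lambda$ increases. Fix $\eps$ with
$0<4\eps<2c_1-1$. Then
\begin{equation}\label{eq:small}
 \Sigma\gtrsim1,\qquad \lambda^2\le\lambda\Sigma\lesssim\Lambda^{4\eps}.
\end{equation}
We also fix a smooth $\chi_0:\R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to
$1$ on $[2,\infty)$.

\subsection{Conditions on the coefficients}\label{subs:coeff}
For functions on $(0,T]\times\R^d$, write $p\prec q$ if
$|\partial_x^\alpha p|\le C_\alpha\,q\jap{x}^{-|\alpha|}$ for every $\alpha$.
Let $\mu$ be one of the two functions $\jap{x}$ and $1$. Our assumptions are:
\begin{itemize}
\item[(C1)] the $a_j$ are real and, for every $k\in\N$,
\[
 \partial_t^ka_j\prec\Sigma^k\lambda^2\jap{x}^2,\quad
 \partial_t^kb_j\prec\Sigma^k\lambda\jap{x}(\lambda\mu+\Sigma),\quad
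 \partial_t^kc\prec\Sigma^k(\lambda\mu+\Sigma)^2;
\]
\item[(C2)] $\Re a\ge\delta\lambda^2(\jap{x}^2|\xi|^2+\mu^2)-C_0\Sigma^2$ for
some $\delta,C_0>0$;
\item[(C3)] $\Im b_j\prec\lambda^2\jap{x}/\Lambda$ and
$\Im c\prec\lambda^2\mu/\Lambda+\Sigma^2$;
\item[(C4)] $c\prec1+\lambda\Sigma\mu+\lambda^2\mu^2$.
\end{itemize}
For small $T$ one has $|\ln\lambda|\asymp\ell$, and condition (A) of
\cite[Proposition 2.3]{CGK} reads
\begin{equation}\tag{A}
 a_j\asymp\lambda^2\jap{x}^2,\quad
 \partial_t^ka_j\prec\Sigma^k\lambda^2\jap{x}^2,\quad
 \partial_t^kb_j\prec\Sigma^{k+1}\lambda\jap{x},\quad
 \partial_t^kc\prec\Sigma^{k+2}.
\end{equation}

\begin{prop}\label{prop:hyp}
Conditions \textup{(C1)--(C4)} hold with $\mu=\jap{x}$ under
\eqref{eq:lower}--\eqref{eq:upper}. They hold with $\mu=1$ under \textup{(A)}
together with
\begin{equation}\label{eq:extra}
 c\prec1,\qquad \Im b_j\prec\lambda^2\jap{x}/\Lambda .
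\end{equation}
\end{prop}

\begin{proof}
Inequality \eqref{eq:lower} gives (C2). It also makes the coefficients real,
which gives (C3). By \eqref{eq:upper} at $\xi=0$, the $k$-th time derivative of
each coefficient is $\prec\Sigma^k\lambda^2\jap{x}^2$, whence (C1) and (C4).
In the second case only (C2) needs an argument. It follows from
$a_j\gtrsim\lambda^2\jap{x}^2$, $|b_j\xi_j|\lesssim\Sigma\cdot\lambda\jap{x}|\xi|$,
$|c|+\lambda^2\lesssim\Sigma^2$ and Young's inequality.
\end{proof}

The next two examples, which are not used later, show that neither bound in
\eqref{eq:extra} can be omitted. In both, $d=1$ and $\lambda=t^2$, so that
$\Sigma\asymp t^{-1}|\ln t|$. The function $\rho(t)=\exp(-\ln^2t)$ is flat at
$0$, and $\rho'/\rho=2t^{-1}|\ln t|$.

\begin{exmp}\label{ex:c}
Let $a_1=t^4\jap{x}^2$, $b_1=0$ and $c=-(\rho''/\rho)\chi_0(t^4\jap{x})$. Then
(A) holds. So does \eqref{eq:upper}, since
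$\Sigma^2\lesssim t^{-4}\le\lambda^2\jap{x}^2$ on the support of $c$. The
function $u=\rho(t)\chi_0(t^4\jap{x}/2)$ has zero Cauchy data, and $g=Lu$ is
supported in $\{2\le t^4\jap{x}\le4\}$. As $\rho$ is flat,
$g\in C([0,T],\scS)$.

This $u$ is the only classical solution. Indeed, $c$ vanishes near each point
of $\{t=0\}$, so Holmgren's theorem applies there, while for $t>0$ the operator
is strictly hyperbolic and its backward cones are bounded. But
$u(t,x)=\rho(t)$ for $t>0$ and large $|x|$. Thus $u(t)\notin L^2$ for every
$t>0$.
\end{exmp}

\begin{exmp}\label{ex:b}
Let $y=\int_0^x\jap{\tau}^{-1}d\tau$, so that $\partial_y=\jap{x}\partial_x$,
and let
\[
 L=\partial_t^2-\lambda^2\partial_y^2-(\lambda'+2\lambda\rho'/\rho)\,\partial_y .
\]
Then (A) holds, with $c=0$. For $w=w(t)$ and $\Phi=\Phi(y+\Lambda(t))$ we have
$L(\rho w\Phi)=(\rho w)''\Phi+2\lambda\rho w'\partial_y\Phi$. Put $w_0=1$ and
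$w_{j+1}=\int_t^T(\rho w_j)''/(2\lambda\rho)\,d\tau$. By induction, $w_j$ and
each of its derivatives grow at most like a power of $1/t$, so $\rho w_j$ is
flat at $0$. Hence
\[
 u=\rho\sum_{j=0}^m w_j\,\partial_y^{m-j}\Phi
 \quad\text{has zero Cauchy data, and}\quad Lu=(\rho w_m)''\Phi .
\]
If \eqref{eq:CP} were uniquely solvable in $C^2([0,T_0],\scS)$ for all Schwartz
data, the closed graph theorem would give
$\|u(T_0)\|_{L^2}\le C\sup_t\|Lu\|_{H^{k,k}}$ for some fixed $k$. Take $m=k+1$
and $\Phi(y)=e^{i\eta y}\Phi_0(y)$, with $0\ne\Phi_0\in C_0^\infty$. As
$\eta\to\infty$ we obtain $\eta^{k+1}\lesssim\eta^k$, a contradiction.
\end{exmp}

\subsection{Scalar weights}
For $0<t\le T$ and real $n\ge1$, set
\begin{gather*}
 z=\frac{\lambda n}{\Sigma}=\frac{\Lambda n}{\ell},\qquad
 h=\sqrt{1+\lambda\Sigma n+\lambda^2n^2},\qquad \theta=\Sigma\min(1,z),\\
 \gamma=1+\frac\lambda\Lambda\min(1,\Lambda^\eps\sqrt n)+\Sigma\min(\sqrt z,1/z),
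 \qquad \beta(t,n)=\int_t^T\gamma(\tau,n)\,d\tau .
\end{gather*}
The function $\gamma$ will be the growth rate of the energy on the $n$-th
block. Call $f(t,n)>0$ \emph{tempered} if
$f(t,n)\lesssim\jap{n-m}^pf(t,m)$ for some $p$. This property holds for $n$ and
for functions of $t$ alone, and is preserved by sums, products, real powers and
minima. Hence $z,h,\theta,\gamma$ are tempered and, by integration, so is
$1+\beta$.

\begin{lem}\label{lem:weights}
The weights have the following properties.
\begin{enumerate}
\item $\theta\le h\lesssim n$, $|\partial_nh|\le h/n$ and
$|h'|+\theta^2\lesssim\gamma h$.
\item If $z$ stays bounded, then $h\lesssim\gamma$. If $z\ge1$, then
$h\asymp\lambda n$ and $\lambda^2n/\Lambda+\Sigma^2\le\gamma h$.
\item $\beta\lesssim\ln(2n)$ and $(h+\gamma)(1+\beta)/n\lesssim\omega(t)$, where
$\omega=1+\lambda\Lambda^{\eps-1}\in L^1(0,T)$.
\item For fixed $r,K\in\R$, the function $W=n^re^{K\beta}$ is tempered and
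satisfies $|\partial_nW|\lesssim W(1+\beta)/n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1), (2). By \eqref{eq:small}, $h^2-1\lesssim\Lambda^{4\eps}n^2$. So
$h\lesssim n$ and, by \eqref{eq:shape},
\[
 \frac{|h'|}{h}\lesssim\frac\lambda\Lambda(1-h^{-2})
 \lesssim\frac\lambda\Lambda\min(1,\Lambda^{4\eps}n^2)\le\gamma .
\]
If $z\ge1$, then $\Lambda n\ge1$, and therefore
$\gamma\ge\lambda/\Lambda+\Sigma/z$. The remaining claims are read off from
$h^2=1+\Sigma^2(z+z^2)$.

(3) The second term of $\gamma$ has integral at most
$\int_0^1\min(1,\tau^\eps\sqrt n)\,d\tau/\tau\lesssim\ln(2n)$. Where
$\Lambda\le n^{-2}$, the third term is at most
$\lambda\Lambda^{-3/4}\sqrt\ell$, which is integrable. Elsewhere
$\ell\le2\ln n$ and, since $\lambda/\Lambda\le z'/z$, its integral is at most
\[
 2\ln n\int_0^\infty\min(\sqrt z,1/z)\,\frac{dz}{z}=6\ln n .
\]
Thus $\beta\lesssim\ln(2n)\lesssim\sqrt n$. As $\gamma\lesssim\omega\sqrt n$,
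we get $\gamma(1+\beta)/n\lesssim\omega$. Moreover, $\gamma\lesssim\Sigma$ gives
$\beta\lesssim\ell^2$, so that
$h(1+\beta)/n\lesssim(1+\beta)/n+\Lambda^{2\eps}\ell^2\lesssim1$.

(4) From $|\partial_n\gamma|\le\gamma/n$ (almost everywhere) we get
$|\partial_n\beta|\le\beta/n\lesssim n^{-1/2}$, and the bound on $\partial_nW$.
Let $m=n+j$ with $j\ge0$. If $j^2\le n$, then $|\beta(t,m)-\beta(t,n)|\lesssim1$.
Otherwise $n\le m\le j^2+j$, and both values of $\beta$ are $\lesssim\ln(2+j)$.
Hence $e^\beta$ is tempered.
\end{proof}

\section{Almost diagonal operators}\label{sec:ops}

\subsection{The reference operator}
Consider the symmetric operators
\[
 X_0=\mu,\qquad X_j=\jap{x}^{1/2}D_j\jap{x}^{1/2}\quad(1\le j\le d),\qquad
 H=\sum_{j=0}^dX_j^2\ge1 .
\]
Chernoff's theorem \cite{Che} states that, on a complete Riemannian manifold,
all powers of a semibounded operator $-\Delta+V$, with $V$ smooth and real, are
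essentially self-adjoint on $C_0^\infty$. Multiplication by $\jap{x}^{d/2}$
makes $H$ unitarily equivalent to such an operator, for the complete metric
$\jap{x}^{-2}|dx|^2$. We denote the closure of $H$ by the same letter.

For integers $n\ge1$, let $\Pi_n$ be the spectral projection of $H$ for the
interval $[n^2,(n+1)^2)$. \emph{We identify a function $f(t,n)$ with the
operator $\sum_nf(t,n)\Pi_n$.} Thus $n^2\le H\le4n^2$. For $r\in\R$, let
$\cH^r$ be the Hilbert space with norm $\|u\|_r=\|n^ru\|$, where $\|\cdot\|$ is
the $L^2$ norm. By Chernoff's theorem, $\scS$ is continuously and densely
embedded in every $\cH^r$. Finally, let $E_J=\Pi_1+\dots+\Pi_J$ and
$V_J=E_JL^2$.

\begin{defn}
Let $f$ be tempered. For a family $Q(t)$ of continuous operators on
$\bigcap_r\cH^r$, or on $V_J$, we write $Q=O(f)$ if
\[
 \|\Pi_nQ(t)\Pi_m\|\le C_k\,f(t,m)\jap{n-m}^{-k}\qquad\text{for all }k\in\N,
\]
with $C_k$ independent of $t,n,m,J$.
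\end{defn}

The next lemma collects familiar properties of matrices with rapid off-diagonal
decay. Part (4) is an elementary case of the lemma of Jaffard \cite{Jaf}.

\begin{lem}\label{lem:calc}
Let $f,q$ be tempered and $Q=O(f)$.
\begin{enumerate}
\item If $R=O(q)$, then $QR=O(fq)$.
\item $\|qQu\|\lesssim\|qfu\|$ and $|(Qu,u)|\lesssim(fu,u)$.
\item If a function $p(t,n)$ satisfies $|\partial_np|\lesssim q$, then
$[p,Q]=O(fq)$.
\item If $Q=O(1)$ is invertible on $V_J$ and $\|Q^{-1}\|\lesssim1$, then
$Q^{-1}=O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $\Pi_nQR\Pi_m=\sum_l\Pi_nQ\Pi_l\,\Pi_lR\Pi_m$, and use that $f$ is
tempered and $\jap{n-m}\lesssim\jap{n-l}\jap{l-m}$. By Schur's test, an operator
which is $O(1)$ is uniformly bounded on $L^2$. Applying this to $qQ(qf)^{-1}$
and $f^{-1/2}Qf^{-1/2}$ gives (2). Claim (3) follows from
$\Pi_n[p,Q]\Pi_m=(p(t,n)-p(t,m))\Pi_nQ\Pi_m$, since $q$ is tempered.

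For (4), let $N=\sum_{n\le J}n\Pi_n$ and $\ad_NQ=[N,Q]$. The blocks of
$\ad_N^kQ$ are $(n-m)^k\Pi_nQ\Pi_m$. So $Q=O(1)$ if and only if each
$\ad_N^kQ$ is uniformly bounded. This property passes to $Q^{-1}$ by
$\ad_NQ^{-1}=-Q^{-1}(\ad_NQ)Q^{-1}$ and the Leibniz rule.
\end{proof}

\subsection{Operators of $\mathrm{SG}$ type}
Let $\Psi^{s,\sigma}$ be the class of pseudodifferential operators whose symbols
satisfy
$|\partial_x^\alpha\partial_\xi^{\alpha'}p|\lesssim\jap{x}^{s-|\alpha|}\jap{\xi}^{\sigma-|\alpha'|}$.
We use the following standard facts \cite{Cor,NR}. These operators act
continuously on $\scS$ and $\scS'$. Orders add under composition, and a
commutator has both orders one less than the product. The class $\Psi^{0,0}$
acts boundedly on $L^2$. All this holds uniformly on bounded sets of symbols.

For a word $I=(i_1,\dots,i_l)$ in $0,\dots,d$, let $X_I=X_{i_1}\cdots X_{i_l}$
and $|I|=l$. Let $\cD^k$ be the set of the sums $\sum_{|I|\le k}R_IX_I$ with
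$R_I\in\Psi^{0,0}$. For families depending on $t$, we require the $R_I$ to stay
bounded in $\Psi^{0,0}$. Since $X_j\in\Psi^{1,1}$, we have
$\cD^k\subset\Psi^{k,k}$ and $[X_j,\cD^0]\subset\cD^0$. From
$X_j=\jap{x}D_j+\frac12(D_j\jap{x})$, $j\ge1$, we see that $[X_i,X_j]\in\cD^1$
for $0\le i,j\le d$. Consequently,
\[
 \cD^k\cD^l\subset\cD^{k+l},\qquad [X_j,\cD^k]\subset\cD^k,\qquad
 [H,\cD^k]\subset\cD^{k+1}.
\]
The two commutator arguments in the next proof are classical, cf.\ Nelson
\cite{Nel} and Delort and Szeftel \cite{DS}.

\begin{lem}\label{lem:blocks}
For $k\in\N$, we have $H^{k,k}\hookrightarrow\cH^k$, and every $Q\in\cD^k$ is
$O(n^k)$.
\end{lem}

\begin{proof}
For $u\in\scS$, let $|u|_k=\sum_{|I|\le k}\|X_Iu\|$. Clearly
$\|u\|_k\lesssim|u|_k$, and the converse holds for $k=0,1$. If $|I|=k\ge1$,
moving one factor of $X_I$ across the scalar product gives
\[
 \sum_j\|X_jX_Iu\|^2=(X_IHu,X_Iu)+([H,X_I]u,X_Iu)
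 \lesssim\big(|Hu|_{k-1}+|u|_k\big)|u|_{k+1}.
\]
So $|u|_{k+1}\lesssim|Hu|_{k-1}+|u|_k$, and $|u|_k\asymp\|u\|_k$ by induction.
By density, $H^{k,k}\hookrightarrow\cH^k$, and $Q:\cH^{k+l}\to\cH^l$ is bounded
for all $l\in\N$. In particular, $\|Q\Pi_m\|\lesssim m^k$.

Let $Q_{nm}=\Pi_nQ\Pi_m$. If $n\ge m+2$, then
\[
 \|[H,Q]_{nm}\|\ge\|HQ_{nm}\|-\|Q_{nm}H\|\ge\big(n^2-(m+1)^2\big)\|Q_{nm}\| .
\]
If $m\ge n+2$, we get the factor $m^2-(n+1)^2$ in the same way. Both factors
are at least $m|n-m|/2$. Iterating, and using $\ad_H^jQ\in\cD^{k+j}$, we obtain
$\|Q_{nm}\|\lesssim(m|n-m|)^{-j}m^{k+j}$ for every $j$.
\end{proof}

From now on we assume (C1)--(C4). Fix $s,\sigma\in\R$, and put
\[
 \Omega=\jap{x}^s\jap{D}^\sigma,\qquad B=\Omega A\Omega^{-1}-A .
\]
The energy estimate will use no information about $L$ other than the following.

\begin{prop}\label{prop:A}
We have $A=O(h^2)$ and $B=O(h)$. Moreover, there is a symmetric $P(t)$ such
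that, for all $k\in\N$,
\[
 \partial_t^kP=O\big(\Sigma^k(\lambda n+\Sigma)^2\big),\quad
 A-P=O\Big(\frac{\lambda^2n}{\Lambda}+\Sigma^2\Big),\quad
 P\ge\delta\lambda^2n^2-C_0\Sigma^2 .
\]
\end{prop}

\begin{proof}
If $p\prec q=\sum_lq_l(t)\mu^l$ with $q_l>0$, then $p/q\prec1$, so multiplication
by $p$ belongs to $\sum_lq_l\cD^l$. Hence (C1) and (C4) give
$A\in\lambda^2\cD^2+\lambda\Sigma\cD^1+\cD^0$. Conjugation by $\Omega$ changes
an element $Q$ of $\cD^1\subset\Psi^{1,1}$ by $[\Omega,Q]\Omega^{-1}\in\cD^0$.
It therefore changes an element of $\cD^2$ by one of $\cD^1$, and
$B\in\lambda^2\cD^1+\cD^0$.

Let $\tilde a_j=a_j/\jap{x}^2$, $\tilde b_j=\Re b_j/\jap{x}$ and
\[
 P=\sum_{j=1}^d\Big(X_j\tilde a_jX_j+\tfrac12\big(\tilde b_jX_j+X_j\tilde b_j\big)\Big)+\Re c .
\]
By (C1),
$\partial_t^kP\in\Sigma^k(\lambda^2\cD^2+\lambda\Sigma\cD^1+\Sigma^2\cD^0)$.
Reordering the factors shows that $A-P$ equals $i\sum_j(\Im b_j)D_j+i\Im c$
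modulo $\lambda^2\cD^1+\lambda\Sigma\cD^0$. By (C3), it belongs to
$(\lambda^2/\Lambda)\cD^1+\Sigma^2\cD^0$. Lemma \ref{lem:blocks} now yields all
the upper bounds.

Finally, (C2) with $\xi_j=\zeta_j/(\jap{x}\zeta_0)$ gives, for real
$\zeta_0,\dots,\zeta_d$,
\[
 \sum_{j=1}^d(\tilde a_j\zeta_j^2+\tilde b_j\zeta_j\zeta_0)+(\Re c+C_0\Sigma^2)\zeta_0^2
 \ge\delta\lambda^2\Big(\sum_{j=1}^d\zeta_j^2+\mu^2\zeta_0^2\Big).
\]
Apply this to the real and imaginary parts of $(u,X_1u,\dots,X_du)$, add, and
integrate in $x$. We find $P+C_0\Sigma^2\ge\delta\lambda^2H\ge\delta\lambda^2n^2$.
\end{proof}

\section{Diagonalization}\label{sec:diag}

In this section and the next we work in $V_J$, and write $A,B,P$ for
$E_JAE_J$, $E_JBE_J$, $E_JPE_J$. These are bounded operators, smooth in $t>0$,
and they satisfy Proposition \ref{prop:A} uniformly in $J$. We first normalize
$A$.

\begin{lem}\label{lem:M}
There is a self-adjoint $M(t)\gtrsim1$ with $hMh-A=O(\gamma h)$ and
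$\partial_t^kM=O(\theta^k)$ for $k=0,1,2$.
\end{lem}

\begin{proof}
Choose $z_0\ge1$ with $\delta z_0^2\ge2C_0$, and put
\[
 \chi=\chi_0(z/z_0),\qquad \eta=\chi/h,\qquad M=1-\chi^2+\eta P\eta .
\]
On the support of $\chi$ we have $\lambda n\ge z_0\Sigma$ and
$h\asymp\lambda n$. Hence
$M\ge1-\chi^2+\frac\delta2\lambda^2n^2\eta^2\gtrsim1$.

Let $k\le2$. By \eqref{eq:shape}, $|\partial_t^kz|\lesssim\Sigma^kz$ and
$|\partial_t^kh|\lesssim\Sigma^kh$. Since $\chi=0$ for $z\le1$,
\[
 |\partial_t^k\chi|+(\lambda n+\Sigma)|\partial_t^k\eta|\lesssim\Sigma^k\min(1,z).
\]
The Leibniz rule gives $\partial_t^k(M-1)=O(\Sigma^k\min(1,z)^2)$, and so
$\partial_t^kM=O(\theta^k)$. Lastly,
\[
 hMh-A=(1-\chi^2)h^2-(1-\chi)A-\chi A(1-\chi)+\chi(P-A)\chi .
\]
By Lemma \ref{lem:weights}(2), $1-\chi\lesssim\gamma/h$ and
$\chi\le\gamma h/(\lambda^2n/\Lambda+\Sigma^2)$. Thus each of the four terms is
$O(\gamma h)$.
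\end{proof}

\begin{lem}\label{lem:Lyap}
For $p\in\R$ and $k\le2$, we have $\partial_t^k(M^p)=O(\theta^k)$. With
$G=M^{1/2}$, there is a self-adjoint $\Gamma(t)$ such that
\begin{equation}\label{eq:Lyap}
 G\Gamma+\Gamma G=G',\qquad \Gamma=O(\theta),\qquad \Gamma'=O(\theta^2).
\end{equation}
\end{lem}

\begin{proof}
The spectrum of $M$ lies in a fixed compact subinterval of $(0,\infty)$. Write
$M^p=\frac1{2\pi i}\oint\zeta^p(\zeta-M)^{-1}d\zeta$, over a fixed contour around
that interval in $\{\Re\zeta>0\}$. The resolvents are $O(1)$ by Lemma
\ref{lem:calc}(4), and differentiation under the integral proves the first
claim.

Lemma \ref{lem:calc}(4), applied to $(G+i\tau)/\jap{\tau}$, also gives
$\jap{\tau}(G+i\tau)^{-1}=O(1)$ uniformly in $\tau\in\R$. We take the classical
solution of the Lyapunov equation (see \cite{BR}),
\[
 \Gamma=\frac1{2\pi}\int_\R(G+i\tau)^{-1}G'(G-i\tau)^{-1}\,d\tau .
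\]
It is self-adjoint, and the two bounds follow from Lemma \ref{lem:calc}(1). The
integrand $U$ satisfies $GU+UG=G'(G-i\tau)^{-1}+(G+i\tau)^{-1}G'$. Since
$\int_{-l}^{l}(G\pm i\tau)^{-1}d\tau\to\pi$ as $l\to\infty$, the equation
follows.
\end{proof}

The change of unknown is
\[
 Z_\pm=F(u'+R_\pm u),\qquad\text{where}\quad F=G^{-1/2},\quad R_\pm=\Gamma\pm iGh .
\]
Note that $R_\pm=O(h)$ and
\begin{equation}\label{eq:inverse}
 2iu=h^{-1}F(Z_+-Z_-).
\end{equation}

\begin{prop}\label{prop:diag}
If $u''+(A+B)u=g$ in $V_J$, then $Z=(Z_+,Z_-)$ satisfies, for $t>0$,
\[
 Z'=(S+Q+Q_B)Z+(Fg,Fg).
\]
Here $S=\diag(S_+,S_-)$ is skew-adjoint and, entrywise, $S=O(h)$, $Q=O(\gamma)$,
$Q_B=O(1)$. Only $Q_B$ depends on $s,\sigma$.
\end{prop}

\begin{proof}
Differentiation gives
\begin{equation}\label{eq:Z}
 Z_\pm'=S_\pm Z_\pm+F(R_\pm'-R_\pm^2-A)u-FBu+Fg,
\end{equation}
with $S_\pm=(F'+FR_\pm)F^{-1}=O(h)$. We use the Lyapunov equation twice.

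First, $F^2=G^{-1}$ and $F^2R_\pm=G^{-1}\Gamma\pm ih$, so that
\[
 F(S_\pm+S_\pm^*)F=(G^{-1})'+G^{-1}\Gamma+\Gamma G^{-1}
 =G^{-1}(-G'+\Gamma G+G\Gamma)G^{-1}=0 .
\]
Second, $G'h-\Gamma Gh-Gh\Gamma=G[\Gamma,h]$, so that
\[
 R_\pm'-R_\pm^2-A=\Gamma'-\Gamma^2\pm iGh'\pm iG[\Gamma,h]+[G,h]Gh+(hMh-A).
\]
The first three terms are $O(\gamma h)$, by \eqref{eq:Lyap} and Lemma
\ref{lem:weights}(1). Since $|\partial_nh|\lesssim1$ and $\theta\le h$, the two
terms with commutators are $O(h)$, by Lemma \ref{lem:calc}(3). The last term is
$O(\gamma h)$, by Lemma \ref{lem:M}. It remains to substitute
\eqref{eq:inverse} into \eqref{eq:Z}, and to recall that $B=O(h)$.
\end{proof}

\section{The energy estimate for the diagonalized problem}\label{sec:energy}

\begin{prop}\label{prop:energy}
There is $\nu\in\N$, independent of $s,\sigma$, with the following property.
If $r\in\R$, $u\in C^2([0,T],V_J)$ and $u''+(A+B)u=g$, then
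\begin{equation}\label{eq:energy}
 \sup_t\|u(t)\|_r\le C\Big(\|u(0)\|_{r+\nu}+\|u'(0)\|_{r+\nu}+\sup_t\|g(t)\|_{r+\nu}\Big),
\end{equation}
where $C$ may depend on $r,s,\sigma$, but not on $J$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:calc}(2) there is $K>0$, independent of $r,s,\sigma,J$, such
that $\Re(QY,Y)\le K(\gamma Y,Y)$ for all $Y\in V_J^2$. Put $W=n^re^{K\beta}$,
$Y=WZ$ and $\cK=S+Q+Q_B$. Since $W'=-K\gamma W$,
\[
 Y'=SY+(Q-K\gamma)Y+Q_BY+[W,\cK]W^{-1}Y+(WFg,WFg).
\]
We have $\cK=O(h+\gamma)$. By Lemma \ref{lem:calc} and Lemma
\ref{lem:weights}(3)--(4),
\[
 [W,\cK]W^{-1}=O\big((h+\gamma)(1+\beta)/n\big)=O(\omega).
\]
As $S$ is skew-adjoint, the choice of $K$ gives
\begin{equation}\label{eq:Gronwall}
 \frac{d}{dt}\|Y\|^2\le C\omega(t)\|Y\|^2+C\|Wg\|^2 .
\end{equation}
Since $0\le\beta\lesssim\ln(2n)$, we have $n^r\le W\lesssim n^{r+\nu-1}$, with
$\nu$ determined by $K$ and $\lambda$. By \eqref{eq:inverse} and
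$1\le h\lesssim n$, it follows that
$\|u\|_r\lesssim\|Y\|\lesssim\|u\|_{r+\nu}+\|u'\|_{r+\nu}$. Apply Gronwall's
lemma to \eqref{eq:Gronwall} on $[t_0,t]$. Since $\omega\in L^1(0,T)$, we may
let $t_0\to0$.
\end{proof}

\section{Wellposedness of the Cauchy problem}\label{sec:sol}

\begin{thm}[Finite loss of derivatives and of decay]\label{thm:main}
Assume \textup{(C1)--(C4)}. There is $\kappa\in\N$ such that, for all
$s,\sigma\in\R$, $\varphi,\psi\in H^{s+\kappa,\sigma+\kappa}$ and
$g\in C([0,T],H^{s+\kappa,\sigma+\kappa})$, problem \eqref{eq:CP} has exactly
one solution $u\in C^2([0,T],H^{s,\sigma})$.
\end{thm}

\begin{proof}
Take $\kappa=2\nu+5$, and let $\tilde A=\Omega A\Omega^{-1}=A+B$, now without
truncation. We look for $v=\Omega u\in C^2([0,T],L^2)$ such that
\[
 v''+\tilde Av=\Omega g,\qquad v(0)=\Omega\varphi,\quad v'(0)=\Omega\psi .
\]
By Lemma \ref{lem:blocks}, these data take values in $\cH^\kappa$. By
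Proposition \ref{prop:A}, $\tilde A(t):\cH^{r+2}\to\cH^r$ is bounded uniformly
in $t$, for each $r$. For $w\in\scS$, the family $A(t)w$ is bounded in $\scS$
and pointwise continuous in $t\in[0,T]$, hence continuous in $\scS$. Since
$\scS$ is dense in every $\cH^r$, the family $\tilde A(t):\cH^{r+2}\to\cH^r$ is
strongly continuous on $[0,T]$, and agrees with the action of $\tilde A(t)$ on
$\scS'$. We shall also use
\begin{equation}\label{eq:tail}
 \|(1-E_J)w\|_r\le J^{-1}\|w\|_{r+1}.
\end{equation}

\emph{Existence.} Let $v_J\in C^2([0,T],V_J)$ solve the linear ordinary
differential equation $v_J''=E_J(\Omega g-\tilde Av_J)$, with data
$E_J\Omega\varphi$ and $E_J\Omega\psi$. By \eqref{eq:energy}, $v_J$ is bounded
in $C([0,T],\cH^{\nu+5})$. For $I>J$, the difference $v_I-v_J$ solves the
equation in $V_I$, with source $(E_I-E_J)(\Omega g-\tilde Av_J)$ and data
$(E_I-E_J)\Omega\varphi$, $(E_I-E_J)\Omega\psi$. By \eqref{eq:tail}, these have
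$\cH^{\nu+2}$ norm $\lesssim1/J$. So \eqref{eq:energy} shows that $v_J$
converges in $C([0,T],\cH^2)$. By the equation, it converges in
$C^2([0,T],L^2)$, and the limit is a solution.

\emph{Uniqueness.} Let $v\in C^2([0,T],L^2)$ be a solution with zero data and
source. Then $E_Jv$ solves the equation in $V_J$, with zero data and source
$-E_J\tilde A(1-E_J)v$. By \eqref{eq:tail}, this source has $\cH^{-3}$ norm
$\lesssim1/J$. By \eqref{eq:energy}, $E_Jv(t)\to0$ in $\cH^{-3-\nu}$, and so
$v=0$.
\end{proof}

We can now state the result in the form of \cite[Theorems 6.3 and 6.4]{CGK}.
The indices $s,\sigma$ need not be large, and the existence time is explicit.

\begin{cor}\label{cor:CGK}
Assume either \eqref{eq:lower}--\eqref{eq:upper}, or \textup{(A)} and
\eqref{eq:extra}. Let $T_0\in(0,T]$ satisfy $\Lambda(T_0)\le1/e$. There is
$s_a\ge0$ such that, for all $s,\sigma\in\R$, $\varphi\in H^{s,\sigma}$,
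$\psi\in H^{s-1,\sigma-1}$ and $g\in C([0,T],H^{s,\sigma})$, problem
\eqref{eq:CP} has exactly one solution
\[
 u\in\bigcap_{j=0}^2C^j\big([0,T_0],H^{s-s_a-j,\,\sigma-s_a-j}\big).
\]
If $\varphi,\psi\in\scS$ and $g\in C([0,T],\scS)$, it has exactly one solution
in $C^2([0,T_0],\scS)$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:hyp}, Theorem \ref{thm:main} applies on $[0,T_0]$. With
$s_a=\kappa+1$, it gives a solution in $C^2([0,T_0],H^{s-s_a,\sigma-s_a})$, and
uniqueness in $C^2([0,T_0],H^{s-s_a-2,\sigma-s_a-2})$. For Schwartz data, the
solutions obtained for different indices coincide by uniqueness, and the norms
of the spaces $H^{s,\sigma}$ define the topology of $\scS$.
\end{proof}

\begin{exmp}
For $p=1,2$, the operator
\[
 L=\partial_t^2+\lambda(t)^2\big(2+\cos(\ell(t)^p)\big)(1+|x|^2)(1-\Delta_x)
\]
satisfies \eqref{eq:lower}--\eqref{eq:upper}, so Corollary \ref{cor:CGK}
applies to it. The case $p=1$ is the model equation of \cite[Example 6.5]{CGK}.
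For $p=2$ we have $(\ell^2)'=-2\Sigma$, so the oscillations are as fast as
\eqref{eq:upper} allows.
\end{exmp}

\end{document}
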